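\documentclass[a4paper,11pt]{article}
\pdfoutput=1
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{mathtools}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\NF}{N_{\mathrm F}}
\newcommand{\Nloc}{N_{\mathrm{loc}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\dd}{\mathrm d}

\title{\boldmath Topological Fermion Number for All Spinor Bilinear Couplings in an $\mathrm{SU}(N)$ Chiral Soliton Background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Whether a chiral soliton induces a fermion number equal to its topological charge $Q$ depends on how it is coupled to the fermions.
Sawado and Yamamoto recently compared three couplings in a formal expansion and asked for a general criterion covering all spinor bilinears.
In this paper, we give such a criterion and prove it without a derivative expansion.
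We consider arbitrary nonderivative couplings that keep the fermions gapped for every constant chiral field.
For a given set of the sixteen Dirac vertices, a coupling with a nonzero topological fermion number exists if and only if some product of the vertices is proportional to $\gamma_5$ and no $\gamma^\mu$ anticommutes with all of them.
When these conditions hold, we construct a flavor-symmetric coupling whose regularized fermion number is exactly $Q$ above a finite mass.
In particular, with enough flavors, a pure vector, a pure axial-vector, or a pure tensor coupling each suffices, whereas a pure scalar or a pure pseudoscalar coupling never does.
The three earlier results follow as exact statements, with an explicit range of validity.
}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

At low energies, baryons can be described as solitons of a chiral field $U\in\mathrm{SU}(N)$.
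The chiral quark soliton model (CQSM) realizes this description with quarks governed by
\begin{align}
\mathcal L=\overline\Psi\,(i\gamma^\mu\partial_\mu-MU^{\gamma_5})\,\Psi,\qquad
U^{\gamma_5}=UP_++U^\dagger P_-,\qquad P_\pm=\frac{1\pm\gamma_5}{2}
\label{eq:CQSM}
\end{align}
\cite{DPP,KR}.
When the mass $M$ is increased at fixed $U$, fermion levels cross zero energy, and the Dirac sea acquires a fermion number fixed by the topological charge $Q$ of the soliton.

For the Yukawa coupling \eqref{eq:CQSM}, this correspondence is well established.
It has been derived from derivative and heat-kernel expansions \cite{GW,NS,BO,AFMV} and from spectral flow \cite{BV}.
Operators of the same block form are known rigorously to compute an index pairing at large $M$ \cite{LSB,vdD}.
Textures of mass matrices that anticommute with the kinetic term have been analyzed systematically with Clifford algebras \cite{AW,HLR,Zhao}.
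In $3+1$ dimensions, however, only two of the sixteen bilinears, the scalar and the pseudoscalar, are masses in this sense.
For general gapped Hamiltonians, the charge of a slowly varying texture is described by a Chern number in phase space \cite{TK,BHZQ}.
This identifies the invariant, but it does not tell us which couplings can make it nonzero.

Sawado and Yamamoto \cite{SY} recently examined the dependence on the coupling.
They obtained the fermion-number variations $Q$, $Q$, and $0$ for the Yukawa coupling, an axial-vector coupling, and a vector coupling.
Their calculation proceeds term by term in a series whose convergence is not established.
They also left open the question addressed here: {\it which of all possible spinor bilinears can transfer the topology of the soliton to the fermion number?}

We answer this question for every set $\cB$ of Dirac vertices.
The fermions have a constant mass and couple to arbitrary flavor-matrix functions of $U$ through the vertices in $\cB$.
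The only restriction is that the spectrum be gapped for each constant $U$.
We show that a nonzero topological fermion number is possible if and only if
\begin{itemize}
\item[(i)] some product of vertices in $\cB$ is proportional to $\gamma_5$, and
\item[(ii)] none of $\gamma^0,\gamma^1,\gamma^2,\gamma^3$ anticommutes with every vertex in $\cB$.
\end{itemize}
To our knowledge, this criterion is new.
One consequence is that a Yukawa coupling is not needed.
The time components $\gamma^0$ and $\gamma^0\gamma_5$ alone are sufficient, and so is a pure vector coupling once all four components are present.

Two of our tools are borrowed.
The separation of the $\eta$-invariant into a spectral flow and a local term is standard \cite{APS,Gilkey,BG,AFMV}, and we include a derivation for the operators needed here.
To generate one vertex from others, we adapt the perturbative gadgets of Hamiltonian complexity theory \cite{KKR}, including the idea of sharing a coupling among many mediators \cite{CN}.
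In the present problem, the gap has to be preserved at all momenta, and not only at low energy.

The rest of the paper proceeds as follows.
In Sec.~\ref{sec:model}, we define the background and the coupling schemes.
In Sec.~\ref{sec:general}, we isolate the topological part of the fermion number.
In Sec.~\ref{sec:bench}, we evaluate it for the CQSM and recover the results of Ref.~\cite{SY}.
In Sec.~\ref{sec:class}, we state the criterion precisely and prove it.
Sec.~\ref{sec:summary} collects its consequences and limitations.

\section{Chiral Soliton Background and Coupling Schemes}
\label{sec:model}

In this section, we fix the class of Hamiltonians to be classified.
We use the conventions of Ref.~\cite{SY}, with metric $\mathrm{diag}(1,-1,-1,-1)$ and $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$, and write
\begin{align}
\beta=\gamma^0,\qquad \beta_5=i\beta\gamma_5,\qquad \alpha^j=\gamma^0\gamma^j=\gamma_5\Sigma^j,\qquad p_j=-i\partial_j .
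\end{align}
The five matrices $\alpha^j,\beta,\beta_5$ anticommute with each other and square to one.
The spin matrices $\Sigma^j$ obey the Pauli algebra and commute with $\beta$ and $\gamma_5$.

The background is a smooth static field $U:\mathbb R^3\to\mathrm{SU}(N)$, $N\ge2$, with $U=1$ outside a ball.
Its homotopy class is determined by
\begin{align}
Q=-\frac1{24\pi^2}\int\dd^3x\,\epsilon^{jkl}\Tr\big(U^\dagger\partial_jU\,U^\dagger\partial_kU\,U^\dagger\partial_lU\big)\in\mathbb Z .
\label{eq:Q}
\end{align}

By a \emph{vertex} we mean one of the sixteen matrices
\begin{align}
1,\qquad i\gamma_5,\qquad \gamma^\mu,\qquad \gamma^\mu\gamma_5,\qquad \sigma^{\mu\nu}=\tfrac i2[\gamma^\mu,\gamma^\nu]\quad(\mu<\nu).
\end{align}
Any two vertices commute or anticommute, and their product is a vertex up to a phase.
For a set $\cB$ of vertices and $n$ flavors, we consider
\begin{align}
\mathcal L=\overline\Psi\Big(i\gamma^\mu\partial_\mu-M-M\sum_{v\in\cB}v\otimes\phi_v(U)\Big)\Psi ,
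\end{align}
where each $\phi_v$ is a smooth map from $\mathrm{SU}(N)$ to the hermitian $n\times n$ matrices.
The Dirac Hamiltonian is
\begin{align}
\cH=\alpha\cdot p+M\big(\beta+\Phi(U(x))\big),\qquad
\Phi(U)=\sum_{v\in\cB}\Gamma_v\otimes\phi_v(U),\qquad \Gamma_v\equiv\beta v .
\label{eq:H}
\end{align}
Each $\Gamma_v$ is hermitian and unitary.
We call $\Phi$ a \emph{coupling scheme} built from $\cB$.
For example, with $S=(U+U^\dagger)/2$ and $P=(U-U^\dagger)/2i$, the CQSM corresponds to
\begin{align}
\Phi_{\mathrm Y}(U)=\beta(U^{\gamma_5}-1)=\beta\otimes(S-1)+\beta_5\otimes P,
\label{eq:Yuk}
\end{align}
which is built from $\{1,i\gamma_5\}$.

We say that a scheme is \emph{gapped} if the matrix
\begin{align}
h(k,U)=\alpha\cdot k+\beta+\Phi(U)
\label{eq:symbol}
\end{align}
is invertible for all $k\in\mathbb R^3$ and all $U\in\mathrm{SU}(N)$.
This means that no constant chiral field produces zero-energy states, as is also required for a derivative expansion.
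The CQSM is gapped because $h^2=k^2+1$.
For every gapped scheme, compactness and the growth of $\alpha\cdot k$ give a constant $\delta>0$ with
\begin{align}
\|h(k,U)^{-1}\|\le\frac1{\delta\,(1+|k|)} .
\label{eq:gap}
\end{align}

Two further properties will be imposed on the schemes that we construct.
A scheme is \emph{normalized} if $\Phi(1)=0$, so that the fermions are free and of mass $M$ outside the soliton.
It is \emph{flavor symmetric} if the fermions form copies of the fundamental representation and $\Phi(gUg^\dagger)=g\,\Phi(U)\,g^\dagger$ for all $g\in\mathrm{SU}(N)$.
Neither property is assumed in the vanishing results.

\section{Regularized Fermion Number and Its Topological Part}
\label{sec:general}

Here, we show that each gapped scheme defines an integer $\kappa$ such that the topological part of the fermion number is $\kappa Q$.
We first separate the fermion number into a level-crossing number and a local term, and then study the former at large $M$.
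All quantities are given per color.

Let $\cH=\alpha\cdot p+V(x)$, where $V$ is any smooth hermitian matrix equal to a constant $V_\infty$ outside a ball.
Assume that $\cH$ and $\cH_\infty=\alpha\cdot p+V_\infty$ are invertible.
The vacuum-subtracted fermion number is \cite{NS}
\begin{align}
\NF=-\frac12\eta(0),\qquad
\eta(s)=\frac1{\Gamma(\frac{s+1}2)}\int_0^\infty\dd t\;t^{\frac{s-1}2}\Sp\Big(\cH e^{-t\cH^2}-\cH_\infty e^{-t\cH_\infty^2}\Big),
\label{eq:eta}
\end{align}
where $\Sp$ is the Hilbert-space trace and $\eta(s)$ is continued from large $\mathrm{Re}\,s$.
Let $\nu$ be the net number of eigenvalues that cross zero \emph{downward} along $\cH_\infty+\lambda(V-V_\infty)$, $0\le\lambda\le1$.
As derived in Appendix~\ref{app}, one has exactly
\begin{subequations}
\label{eq:exact}
\begin{align}
\NF&=\nu+\Nloc,\qquad \Nloc=-\frac1{8\pi^2}\int\dd^3x\,\big[F(V)-F(V_\infty)\big],\\
F(V)&=\Tr\Big(\frac1{12}V^3-\frac14V^2\alpha^jV\alpha^j-\frac i2V\alpha^j\partial_jV\Big).
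\label{eq:F}
\end{align}
\end{subequations}
The integer $\nu$ is minus a spectral flow and does not refer to any regularization.
It is additive under direct sums.
It is also unchanged when $V$ and $V_\infty$ are deformed continuously in the supremum norm, provided that $\cH$ and $\cH_\infty$ stay invertible \cite{APS,BLP}.

To use this invariance, we need a lower bound on the gap of $\cH$.
Let $V=M(\beta+\varphi(x))$, where $\varphi$ has Lipschitz constant $\ell$ and $\|(\alpha\cdot k+\beta+\varphi(x))^{-1}\|\le1/\delta$ for all $k$ and $x$.
We apply the usual localization argument, with a Gaussian $\chi\propto e^{-x^2/2a^2}$ normalized by $\int\chi^2=1$.
Put $\chi_y(x)=\chi(x-y)$, and let $\cH_y$ be the Hamiltonian with $\varphi$ frozen at $y$.
Then
\begin{align}
\cH_y(\chi_y\psi)=\chi_y\cH\psi-i(\alpha\cdot\nabla\chi_y)\psi+M\big(\varphi(y)-\varphi(x)\big)\chi_y\psi .
\end{align}
By Fourier transformation, $\|\cH_yf\|\ge\delta M\|f\|$.
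Taking the $L^2$ norm in both $x$ and $y$, we obtain
\begin{align}
\delta M\|\psi\|\le\|\cH\psi\|+\sqrt{\tfrac32}\,\Big(\frac1a+M\ell a\Big)\|\psi\| .
\end{align}
The choice $a=(M\ell)^{-1/2}$ yields
\begin{align}
\|\cH\psi\|\ge\big(\delta M-\sqrt{6M\ell}\,\big)\|\psi\| .
\label{eq:bound}
\end{align}
Hence $\cH$ is invertible, and $\nu$ is independent of $M$, for $M>M_*\equiv6\ell/\delta^2$.
For $\varphi=\Phi\circ U$, we have $M_*\le C\sup|\nabla U|$, with $C$ depending only on the scheme.

We denote this large-mass value by $\nu_\infty[\varphi]$.
The bound \eqref{eq:bound} is uniform along any smooth deformation of $\varphi$ that keeps $\alpha\cdot k+\beta+\varphi(x)$ invertible.
Thus $\nu_\infty$ is invariant under such deformations.
In particular, $\nu_\infty[\Phi\circ U]$ depends on $U$ only through $Q$.

This dependence is linear.
To see this, let $U_1$ and $U_2$ differ from $1$ only inside two disjoint balls, and consider $\Phi(U_1)\oplus\Phi(U_2)$.
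Inside the second ball, rotate the two flavor summands into each other by an angle running from $0$ to $\pi/2$.
The rotation preserves the gap, and it acts trivially near the boundary of the ball, where the matrix is $\Phi(1)\oplus\Phi(1)$.
The deformation ends at $\Phi(U_1U_2)\oplus\Phi(1)$.
Therefore $\nu_\infty$ is an additive function of $Q$, and
\begin{align}
\nu=\kappa(\Phi)\,Q\quad\text{for }M>M_*,\qquad \kappa(\Phi)\in\mathbb Z .
\label{eq:kappa}
\end{align}
The construction also gives three rules that we use repeatedly:
\begin{itemize}
\item $\kappa$ is invariant under deformations through gapped schemes, whatever vertices occur along the way;
\item $\kappa(\Phi_1\oplus\Phi_2)=\kappa(\Phi_1)+\kappa(\Phi_2)$;
\item $\kappa=0$ for a gapped scheme that does not depend on $U$.
\end{itemize}

Finally, for the Hamiltonian \eqref{eq:H}, the cubic terms of $F$ are proportional to $M^3$ and the derivative term is proportional to $M^2$.
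Consequently,
\begin{align}
\NF=\kappa(\Phi)\,Q+a_2[U]\,M^2+a_3[U]\,M^3\qquad(M>M_*),
\label{eq:poly}
\end{align}
with no remainder.
The coefficients $a_2$ and $a_3$ scale as the square and the cube of the soliton size, so they can be topological only if they vanish.
We therefore call $\kappa Q$ the \emph{topological fermion number}.

\section{Fermion Number in the CQSM and for Current Couplings}
\label{sec:bench}

In this section, we compute $\kappa$ for the CQSM, which is the starting point of the constructions in Sec.~\ref{sec:class}.
We do so through the couplings to the current $A_j=iU^\dagger\partial_jU$ considered in Ref.~\cite{SY}.
They belong to the rotationally invariant family
\begin{align}
V=M\beta+W,\qquad W=\big(g_A+g_V\gamma_5+g_T\beta+g_T'\beta_5\big)\Sigma^jA_j ,
\label{eq:current}
\end{align}
with real constants $g_A,g_V,g_T,g_T'$.
For $M>\sup_x\|W\|$, no level can reach zero, so that $\nu=0$ and $\NF=\Nloc$.

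The cubic part of $F$ is $\Tr(V^2\widetilde V)$, where
\begin{align}
\widetilde V\equiv\frac V{12}-\frac{\alpha^jV\alpha^j}4=\frac56M\beta+\Big[\frac13(g_A+g_V\gamma_5)-\frac16(g_T\beta+g_T'\beta_5)\Big]\Sigma^jA_j .
\end{align}
Taking the Dirac trace and dropping a total derivative, we find
\begin{align}
F={}&4g_Ag_V\,\epsilon^{jkl}\Tr(A_j\partial_kA_l)+4ig_A\Big(\frac{g_A^2}3+g_V^2\Big)\epsilon^{jkl}\Tr(A_jA_kA_l)\nonumber\\
&+8Mg_Ag_T\Tr(A_jA_j).
\label{eq:Fcurrent}
\end{align}
For $A_j=iU^\dagger\partial_jU$, both $\epsilon^{jkl}\Tr(A_j\partial_kA_l)$ and $i\epsilon^{jkl}\Tr(A_jA_kA_l)$ integrate to $-24\pi^2Q$.
Hence
\begin{align}
\NF=4g_A\big(g_A^2+3g_V+3g_V^2\big)\,Q-\frac{Mg_Ag_T}{\pi^2}\int\dd^3x\,\Tr(A_jA_j).
\label{eq:NFcurrent}
\end{align}
The vector coupling $W=-\alpha^jA_j$ has $g_A=0$ and gives $\NF=0$.
The axial-vector coupling $W=-\alpha^jP_-A_j$ has $g_A=-g_V=1/2$ and $g_T=g_T'=0$, and gives $\NF=-Q$.
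For a general smooth, compactly supported $A_j$, Eq.~\eqref{eq:Fcurrent} gives $0$ and $-N_{\mathrm{CS}}$ in these two cases, where
\begin{align}
N_{\mathrm{CS}}=-\frac1{8\pi^2}\int\dd^3x\,\epsilon^{jkl}\Tr\Big(A_j\partial_kA_l-\frac{2i}3A_jA_kA_l\Big).
\end{align}

We now turn to the CQSM.
For a unitary flavor matrix $G$, define the chiral rotation
\begin{align}
R_G=P_++GP_-,\qquad R_G\,\alpha^jR_G^\dagger=\alpha^j,\qquad R_G\,\beta R_G^\dagger=\beta G^{\gamma_5}.
\label{eq:R}
\end{align}
The CQSM Hamiltonian is $R_U\cH_{\mathrm{ax}}R_U^\dagger$, where $\cH_{\mathrm{ax}}$ is the axial-vector Hamiltonian.
Since $R_U-1$ has compact support, its product with $\cH_{\mathrm{ax}}e^{-t\cH_{\mathrm{ax}}^2}$ is of trace class (see Appendix~\ref{app}).
Cyclicity then shows that the trace in Eq.~\eqref{eq:eta} is the same for the two Hamiltonians.
On the other hand, $F(M\beta U^{\gamma_5})=0$ by the Dirac trace.
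Thus the CQSM has $\nu=\NF=-Q$ for $M>\sup_x\|\Sigma^jA_j\|$, and
\begin{align}
\kappa(\Phi_{\mathrm Y})=-1 .
\label{eq:kY}
\end{align}
Replacing $U$ by $U^\dagger$ reverses the sign.

The signs above are opposite to those of Ref.~\cite{SY} for a simple reason.
There, the mass derivative of the regularized fermion number is integrated from $M_0$ to infinity before $s\to0$ is taken.
Each term vanishes at the upper limit, so this prescription evaluates $-\NF(M_0)$.
The values $Q$, $Q$, $0$, and $N_{\mathrm{CS}}$ reported there are therefore exact for $-\NF(M_0)$ whenever $M_0>\sup_x\|\Sigma^jA_j\|$.

\section{General bilinear couplings}
\label{sec:class}

We can now state the main result.

\medskip
\noindent{\bf Criterion.}
{\it Let $N\ge2$, let $\cB$ be any set of vertices, and consider the conditions
\begin{itemize}
\item[\rm(i)] some product of elements of $\cB$ is proportional to $\gamma_5$;
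\item[\rm(ii)] for each $\mu=0,1,2,3$, some element of $\cB$ commutes with $\gamma^\mu$.
\end{itemize}
If {\rm(i)} or {\rm(ii)} fails, then $\kappa(\Phi)=0$ for every gapped scheme built from $\cB$, with any number of flavors.
If both hold, then for every integer $\kappa$ there are a normalized, flavor-symmetric gapped scheme built from $\cB$ and a constant $C$ such that
\begin{align}
\NF=\kappa\,Q\qquad\text{for every background }U\text{ and every }M>C\sup|\nabla U| .
\label{eq:main}
\end{align}}

Before the proof, we describe its structure.
When (i) fails, a spatial reflection forces $\kappa=-\kappa$.
When (ii) fails, the coupling can be switched off without closing the gap.
For the converse, we first allow all products of an odd number of vertices from $\cB$ and construct a scheme with $\kappa=\pm1$.
We then remove the extra vertices one at a time by introducing heavy flavors, and finally cancel the local term.

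It is convenient to translate the conditions to the matrices $\Gamma_v=\beta v$:
\begin{subequations}
\label{eq:dict}
\begin{align}
v\text{ anticommutes with }\gamma^0&\iff\Gamma_v\text{ anticommutes with }\beta,\\
v\text{ anticommutes with }\gamma^j&\iff\Gamma_v\text{ commutes with }\gamma^j .
\end{align}
\end{subequations}

\subsection{Vanishing part: failure of (i) or (ii)}
\label{sec:vanish}

We first suppose that (i) fails.
Modulo phases, the vertices form the vector space $\mathbb Z_2^4$.
The commutation sign is a nondegenerate bilinear form on it, because only $1$ commutes with all vertices.
By assumption, $\gamma_5$ lies outside the subspace spanned by $\cB$.
Hence there is a vertex $u$ that commutes with every element of $\cB$ and anticommutes with $\gamma_5$.
Writing $u\gamma^\mu u^{-1}=o_\mu\gamma^\mu$ with $o_\mu=\pm1$, we have $o_0o_1o_2o_3=-1$ and
\begin{align}
u\beta u^{-1}=o_0\beta,\qquad u\Phi u^{-1}=o_0\Phi,\qquad u\alpha^ju^{-1}=o_0o_j\alpha^j .
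\end{align}
Let $O=\mathrm{diag}(o_1,o_2,o_3)$.
The unitary map $\psi(x)\mapsto u\psi(Ox)$ transforms $\cH[U]$ into $o_0\cH[U\circ O]$, and $\cH_\infty$ into $o_0\cH_\infty$.
The level-crossing number is odd under $\cH\to-\cH$, and $Q[U\circ O]=Q\det O$.
Therefore
\begin{align}
\kappa Q=o_0\det O\;\kappa Q=-\kappa Q ,
\end{align}
which gives $\kappa=0$.

We next suppose that every vertex in $\cB$ anticommutes with one fixed $\gamma^\mu$.
We show that $t\Phi$ is gapped for all $0\le t\le1$, so that $\kappa(\Phi)=\kappa(0)=0$.

For $\mu=0$, the matrix $\Phi$ anticommutes with $\beta$.
The claim then follows from
\begin{align}
(\alpha\cdot k+\beta+t\Phi)^2=(\alpha\cdot k+t\Phi)^2+1 .
\label{eq:anti}
\end{align}

For $\mu=j$, the matrix $\Phi$ commutes with $\gamma^j$.
The unitary matrix $e^{\theta\gamma^j}$ commutes with $\Phi$ and with $\alpha^l$ for $l\ne j$, and it rotates $\beta$ and $\alpha^j$ into each other.
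Thus $h(k,U)$ is unitarily equivalent to
\begin{align}
m\beta+\alpha\cdot k_\perp+\Phi(U),\qquad m=\sqrt{1+k_j^2},
\label{eq:rot}
\end{align}
where $k_\perp$ consists of the other two components of $k$.
The scheme is therefore gapped if and only if the matrix \eqref{eq:rot} is invertible for all $m\ge1$, $k_\perp$, and $U$.
For $0<t\le1$,
\begin{align}
m\beta+\alpha\cdot k_\perp+t\Phi=t\Big(\frac mt\beta+\alpha\cdot\frac{k_\perp}t+\Phi\Big),\qquad \frac mt\ge1 ,
\end{align}
so $t\Phi$ is gapped as well.
This proves the first half of the criterion.

\subsection{Finite part: construction under (i) and (ii)}
\label{sec:finite}

We now assume both conditions.
Let $\cA$ be the set of matrices $\Gamma_v$ for which $v$ is proportional to a product of an odd number of elements of $\cB$, with repetitions allowed.
Up to phases, $\cA$ is closed under products of three elements.

By (i), some vertex in $\cB$ anticommutes with $\gamma^0$, since otherwise $\gamma_5$ would commute with $\gamma^0$.
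We fix such a vertex and denote its matrix $\Gamma_v$ by $X$.
It anticommutes with $\beta$.
Equation \eqref{eq:anti} and the triangle inequality give, for every real $\Lambda$,
\begin{align}
\big\|(\alpha\cdot k+\beta+\Lambda X)^{-1}\big\|\le\frac1{\max\big\{1,\ \big|\,|k|-|\Lambda|\,\big|\big\}} .
\label{eq:heavy}
\end{align}
A flavor with the constant coupling $\Lambda X$ is thus always gapped, and it is heavy except near $|k|=|\Lambda|$.

The schemes below do not initially vanish at $U=1$, so we first explain how to normalize them.
Suppose that $\Phi$ is flavor symmetric.
Suppose also that there is a smooth gapped path $\Phi^{(\tau)}$, $0\le\tau\le1$, from $0$ to $\Phi(1)$, consisting of flavor singlets built from the same vertices.
We may take the path to be constant near its ends.
Let $r(U)$ be the bi-invariant distance from $1$, and let $r_0$ be smaller than the injectivity radius.
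Inside $r\le r_0$, replace $\Phi(U)$ by
\begin{align}
\Phi^{(2r/r_0)}\quad(r\le r_0/2),\qquad\qquad \Phi\big(e^{\zeta(r)\log U}\big)\quad(r_0/2\le r\le r_0),
\label{eq:norm}
\end{align}
where $\zeta$ is smooth, equals $0$ near $r_0/2$, and equals $1$ near $r_0$.
The new scheme is gapped, normalized, and flavor symmetric, and it involves no new vertex.
Shrinking the path to its endpoint and then deforming $\zeta$ to $1$ restores $\Phi$, so $\kappa$ is unchanged.

The first construction depends on whether the product in (i) has an even or an odd number of factors.

\subsubsection{Even products}
\label{sec:even}

If $\gamma_5$ is an even product, $\cA$ contains both $X$ and a multiple of $X\gamma_5$.
We take three copies of the fundamental representation.
In the space of copies, let $\Pi$ be the projector onto $(1,1,1)/\sqrt3$, and put
\begin{align}
D=\mathrm{diag}(0,9,18),\qquad G=1+(U-1)\otimes\Pi .
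\end{align}
Up to a constant change of basis, $G$ is the unitary matrix $U\oplus1\oplus1$.
We claim that
\begin{align}
\Phi(U)=R_G^\dagger\,(X\otimes D)\,R_G
\label{eq:evenPhi}
\end{align}
is gapped and has $\kappa=1$.
Since $R_G$ involves only $1$ and $\gamma_5$, this scheme contains only $X$ and $X\gamma_5$.

Consider the auxiliary family
\begin{align}
\Theta_t=X\otimes D+t\,\beta(U^{\gamma_5}-1)\otimes\Pi,\qquad0\le t\le1 .
\end{align}
Put $h_0=\alpha\cdot k+\beta+X\otimes D$.
At most one entry of $D$ lies at a distance less than $9/2$ from $|k|$.
Hence Eq.~\eqref{eq:heavy} gives
\begin{align}
\|\Pi h_0^{-1}\Pi\|\le\frac13\Big(1+\frac29+\frac29\Big)=\frac{13}{27}<\frac12 .
\end{align}
The second term of $\Theta_t$ acts within the range of $\Pi$ and has norm at most $2$.
It follows from $\det(1+AB)=\det(1+BA)$ that $\Theta_t$ is gapped for every $t$.
Since $\Theta_0$ is constant, $\kappa(\Theta_1)=0$.

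By Eq.~\eqref{eq:R},
\begin{align}
R_G\,(\alpha\cdot k+\beta+\Phi)\,R_G^\dagger=\alpha\cdot k+\beta+\Theta_1 ,
\end{align}
so $\Phi$ is gapped.
To compute $\kappa(\Phi)$, we add $3N$ free flavors and use the standard path
\begin{align}
G_\theta=(G\oplus1)\,T_\theta\,(1\oplus G^\dagger)\,T_\theta^{-1},\qquad0\le\theta\le\pi/2 ,
\end{align}
where $T_\theta$ rotates the two summands into each other.
It joins $G\oplus G^\dagger$ to the identity.
Conjugating the matrix \eqref{eq:symbol} of $\Phi\oplus0$ by $R_{G_\theta}$ preserves both the kinetic term and the gap.
This deforms $\Phi\oplus0$ into $\Theta_1\oplus\beta\big((G^\dagger)^{\gamma_5}-1\big)$.
The last summand is the CQSM with $U\to U^\dagger$, together with free flavors.
By Eq.~\eqref{eq:kY},
\begin{align}
\kappa(\Phi)=\kappa(\Theta_1)+1=1 .
\end{align}
The scheme is flavor symmetric, and it can be normalized with the gapped path $\tau X\otimes D$.

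\subsubsection{Odd products}
\label{sec:odd}

If $\gamma_5$ is an odd product, then $\beta_5\in\cA$, and the pseudoscalar part of Eq.~\eqref{eq:Yuk} is available.
We generate the scalar part through heavy flavors.
This is where condition (ii) enters.

Let $\cA_0$ be the set of elements of $\cA$ that commute with $\beta$, and let $J$ be their number.
By (ii) with $\mu=0$, we have $J\ge1$.
We claim that
\begin{align}
\frac1J\sum_{Y\in\cA_0}Y(\alpha\cdot k+\beta)Y=\beta-\sum_j\varepsilon_j\alpha^jk_j,\qquad\varepsilon_j\in\{0,1\}.
\label{eq:avg}
\end{align}
To prove this, fix $j$ and write $Y\alpha^jY=s(Y)\alpha^j$ with $s(Y)=\pm1$.
If there are $Y_\pm\in\cA_0$ with $s(Y_\pm)=\pm1$, multiplication by $Y_+Y_-$ permutes $\cA_0$ up to phases and reverses $s$.
The average of $s$ is then zero.
If $s=-1$ throughout, the average is $-1$.

It remains to exclude the case $s=+1$ throughout.
In that case, every element of $\cA_0$ commutes with $\gamma^j=\beta\alpha^j$.
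Fix $Y_0\in\cA_0$, and let $Y\in\cA$ anticommute with $\beta$.
Then $Y\beta_5Y_0$ belongs to $\cA_0$ up to a phase, so it commutes with $\gamma^j$.
Since $\beta_5$ and $Y_0$ commute with $\gamma^j$, so does $Y$.
All of $\cA$ would therefore commute with $\gamma^j$, which contradicts (ii) by Eq.~\eqref{eq:dict}.
This proves Eq.~\eqref{eq:avg}.

We now take one light fundamental multiplet and $2J$ heavy ones, labeled by $Y\in\cA_0$ and $\sigma=\pm1$.
Define
\begin{align}
\Phi_t=\begin{pmatrix}(1-t)\,\beta\otimes(S-1)+\beta_5\otimes P&\ \ \sqrt t\,g\\[2pt] \sqrt t\,g^\dagger&\ \ \bigoplus_{Y,\sigma}2\sigma\beta_5\end{pmatrix},\qquad
g_{Y,\sigma}=\frac{Y\otimes(1-U)}{\sqrt J},
\end{align}
where $g$ is the row of blocks $g_{Y,\sigma}$.
The heavy blocks of $h$ have the inverses $(\alpha\cdot k+\beta+2\sigma\beta_5)/(k^2+5)$.
Thus $h$ is invertible if and only if its Schur complement on the light multiplet is invertible.
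The terms odd in $\sigma$ cancel.
Using $(1-U)(1-U)^\dagger=2(1-S)$ and Eq.~\eqref{eq:avg}, we find that the Schur complement is
\begin{align}
\sum_j\big[1+tf\varepsilon_j(1-S)\big]\alpha^jk_j+\big[1-(1-t+tf)(1-S)\big]\beta+P\beta_5,\qquad f=\frac4{k^2+5}.
\label{eq:schur}
\end{align}
The matrices $S$ and $P$ commute and satisfy $S^2+P^2=1$, so we may treat them as numbers.
The five Dirac matrices anticommute, and hence Eq.~\eqref{eq:schur} is singular only if all five coefficients vanish.
Since $1-S\ge0$, this requires $k=0$ and $P=0$, and thus $S=\pm1$.
The coefficient of $\beta$ is then $1$ or $-1+2t/5$, neither of which is zero.

Therefore $\Phi_t$ is gapped for $0\le t\le1$.
At $t=0$, it is the direct sum of $\Phi_{\mathrm Y}$ and a constant scheme.
At $t=1$, it contains only elements of $\cA$, and $\kappa(\Phi_1)=-1$.
This scheme is flavor symmetric.
Its value at $U=1$ contains only $\beta_5$, so it can be normalized with the gapped path $\tau\Phi_1(1)$.

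\subsubsection{Elimination of the additional vertices}
\label{sec:elim}

In both cases, we have a normalized, flavor-symmetric scheme with $\kappa=\pm1$ that contains only elements of $\cA$.
We next show how to remove a matrix $Z$ of the form
\begin{align}
YXY'=cZ,\qquad Y,Y'\in\cA,\qquad|c|=1,
\end{align}
at the cost of using $X$, $Y$, and $Y'$.

Write the scheme as $\Phi=\Phi'+Z\otimes z(U)$, where $\Phi'$ does not contain $Z$.
For a large integer $L$, add $2L$ copies of all existing flavors, labeled by $a=1,\dots,L$ and $\sigma=\pm1$.
We set
\begin{align}
\Lambda_a=aL,\qquad w=-\frac c4z,\qquad b_\sigma=Y\otimes1+\sigma Y'\otimes w,\qquad g_{a,\sigma}=\sqrt{\frac{\Lambda_a}L}\;b_\sigma,
\end{align}
and
\begin{align}
\widehat\Phi_t=\begin{pmatrix}\Phi'+(1-t)Z\otimes z&\ \ \sqrt t\,g\\[2pt] \sqrt t\,g^\dagger&\ \ \bigoplus_{a,\sigma}\sigma\Lambda_aX\end{pmatrix}.
\label{eq:gadget}
\end{align}
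The off-diagonal blocks are linear combinations of $Y$ and $Y'$ with hermitian flavor matrices as coefficients.
The heavy blocks $h_{a,\sigma}=\alpha\cdot k+\beta+\sigma\Lambda_aX$ are invertible by Eq.~\eqref{eq:heavy}.
If $h$ denotes the matrix \eqref{eq:symbol} of $\Phi$, the Schur complement on the original flavors is
\begin{align}
h+t\,(\Xi-Z\otimes z),\qquad\Xi=-\frac1L\sum_{a,\sigma}b_\sigma\,\Lambda_ah_{a,\sigma}^{-1}\,b_\sigma^\dagger .
\label{eq:schur2}
\end{align}

We compare $\Xi$ with $Z\otimes z$ by means of two identities:
\begin{subequations}
\begin{align}
\Lambda_ah_{a,\sigma}^{-1}&=\sigma X-\sigma h_{a,\sigma}^{-1}(\alpha\cdot k+\beta)X,\\
-\sum_\sigma\sigma\,b_\sigma Xb_\sigma^\dagger&=-2Z\otimes(c\,w^\dagger+\bar c\,w)=Z\otimes z .
\end{align}
\end{subequations}
For a given $k$, at most one $\Lambda_a$ lies at a distance less than $L/2$ from $|k|$.
Hence Eq.~\eqref{eq:heavy} gives $\sum_a\|h_{a,\sigma}^{-1}\|\le1+(L-1)\cdot2/L<3$.
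With $b=1+\frac14\sup\|z\|$, we obtain
\begin{align}
\|\Xi-Z\otimes z\|\le\frac{6b^2}L\,(1+|k|)\qquad\text{for all }k\text{ and }U.
\label{eq:uniform}
\end{align}
The distinct values $\Lambda_a$ make this bound hold even at momenta where one of the added flavors becomes light.

For $L>6b^2/\delta$, Eqs.~\eqref{eq:gap} and \eqref{eq:uniform} show that the Schur complement \eqref{eq:schur2} is invertible for all $t$.
Since $\widehat\Phi_0$ is the direct sum of $\Phi$ and a constant scheme,
\begin{align}
\kappa(\widehat\Phi_1)=\kappa(\Phi).
\end{align}
The scheme $\widehat\Phi_1$ is flavor symmetric and contains only $X$, $Y$, $Y'$, and the matrices in $\Phi'$.
Because $\Phi(1)=0$, the path $\widehat\Phi_t(1)$ contains only $X$ and $Y$.
Following it to $t=0$ and then scaling the $\Lambda_a$ to zero, we obtain the gapped path needed to normalize $\widehat\Phi_1$.

This step is enough to return to $\cB$.
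Every $Z\in\cA$ is proportional to $Y_1XY_2X\cdots XY_d$, where each $Y_i$ is the matrix of a vertex in $\cB$.
Indeed, inserting $X$ between the factors of an odd product inserts it an even number of times, which changes only the sign.
Call the smallest possible $d$ the depth of $Z$.
If $d>1$, then $Z\propto YXY'$, where $X$, $Y$, and $Y'$ all have smaller depth.
We eliminate the elements of $\cA$ in order of decreasing depth.
After finitely many steps, we have a normalized, flavor-symmetric gapped scheme built from $\cB$ with $\kappa=\pm1$.
Direct sums and the substitution $U\to U^\dagger$ then give every integer $\kappa$.

\subsubsection{Cancellation of the local term}
\label{sec:cancel}

It remains to remove the terms $a_2M^2+a_3M^3$ in Eq.~\eqref{eq:poly}.
We do this with weakly coupled spectator flavors, in the manner of a Pauli--Villars subtraction.

Let $q(t)$ be the value of $\Nloc$ for $t\Phi$, at given $U$ and $M$.
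By Eq.~\eqref{eq:exact}, it is a polynomial of degree at most three, with $q(0)=0$.
The scheme $\overline\Phi=-\beta_5\Phi\beta_5$ is built from the same vertices.
Since $F(-\beta_5V\beta_5)=-F(V)$ and $-\beta_5\beta\beta_5=\beta$, the local term of $t\overline\Phi$ is $-q(t)$.

Choose an integer $K>3\max\{1,\sup\|\Phi\|\}$.
Lagrange interpolation at $t=0,1/K,2/K,3/K$ gives
\begin{align}
q(1)=c_1q(1/K)-c_2q(2/K)+c_3q(3/K),
\end{align}
with the positive integers
\begin{align}
c_1=\frac{K(K-2)(K-3)}2,\qquad c_2=\frac{K(K-1)(K-3)}2,\qquad c_3=\frac{K(K-1)(K-2)}6 .
\end{align}
We add $c_1$ copies of $\overline\Phi/K$, $c_2$ copies of $2\Phi/K$, and $c_3$ copies of $3\overline\Phi/K$.
Each has norm less than one, so it is gapped, can be scaled to zero, and has $\kappa=0$.
The total local term vanishes for every $U$ and $M$.
Equation \eqref{eq:poly} then gives $\NF=\kappa Q$ for $M>M_*$, which completes the proof of the criterion.

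\subsection{Remarks on derivative couplings}
\label{sec:remark}

The criterion for the level-crossing number is unaffected by additional derivative couplings.
Let $W(x)$ be any smooth, compactly supported hermitian potential that is independent of $M$, such as the one in Eq.~\eqref{eq:current}.
By Eq.~\eqref{eq:bound}, it can be switched on without closing the gap as soon as $\delta M-\sqrt{6M\ell}>\sup\|W\|$.
Thus $\nu=\kappa(\Phi)Q$ still holds at large $M$, whatever vertices $W$ contains.

Such couplings contribute only through the explicit term $\Nloc$.
As Eq.~\eqref{eq:NFcurrent} shows, this contribution can be proportional to $Q$, but its coefficient varies continuously with the coupling constants and is not quantized.
The axial-vector coupling of Ref.~\cite{SY} gives an integer because it is a chiral rotation of the CQSM.
That position-dependent rotation preserves $\NF$ and transfers the fermion number between $\nu$ and $\Nloc$.

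\section{Summary and Discussion}
\label{sec:summary}

We have determined which spinor bilinears can give a chiral soliton a topological fermion number.
For each of the $2^{16}$ sets of Dirac vertices, a gapped scheme with $\kappa\ne0$ exists exactly when the vertices generate $\gamma_5$ and no $\gamma^\mu$ anticommutes with all of them.
In that case, the scheme can be chosen so that
\begin{align}
\NF=Q
\end{align}
holds exactly above a finite mass.
In all other cases, Eq.~\eqref{eq:poly} shows that the fermion number either vanishes at large $M$ or diverges as a nontopological polynomial.
Table~\ref{tab} lists representative cases.

\begin{table}[tbp]
\centering
\begin{tabular}{|l|c|cc|c|}
\hline
Coupling&Vertices&(i)&(ii)&Possible $\kappa$\\
\hline
scalar&$1$&no&yes&$0$\\
pseudoscalar&$i\gamma_5$&yes&no&$0$\\
scalar and pseudoscalar&$1,\ i\gamma_5$&yes&yes&$\mathbb Z$\\
spatial vector&$\gamma^1,\gamma^2,\gamma^3$&no&no&$0$\\
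vector&all $\gamma^\mu$&yes&yes&$\mathbb Z$\\
axial vector&all $\gamma^\mu\gamma_5$&yes&yes&$\mathbb Z$\\
tensor&all $\sigma^{\mu\nu}$&yes&yes&$\mathbb Z$\\
temporal vector and axial vector&$\gamma^0,\ \gamma^0\gamma_5$&yes&yes&$\mathbb Z$\\
temporal vector and pseudoscalar&$\gamma^0,\ i\gamma_5$&yes&no&$0$\\
\hline
\end{tabular}
\caption{\label{tab}Values of the coefficient in the topological fermion number $\kappa Q$ attained by gapped schemes built from the given vertices. A constant mass $M$ is present in every case.}
\end{table}

Among the nonempty combinations of complete Lorentz multiplets, only the pure scalar and the pure pseudoscalar couplings are excluded.
In particular, the vanishing found in Ref.~\cite{SY} for the vector coupling is not a property of vector couplings in general.
It relies on the absence of the time component.

If spatial rotations do not act on flavor, a rotationally invariant nonderivative scheme can contain only $1$, $i\gamma_5$, $\gamma^0$, and $\gamma^0\gamma_5$.
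The criterion then requires either the pair $\{1,i\gamma_5\}$ or the pair $\{\gamma^0,\gamma^0\gamma_5\}$.
The first is the mechanism of the CQSM.
For the second, Eq.~\eqref{eq:evenPhi} with $X=\gamma_5$ gives the explicit example
\begin{align}
\cH=\alpha\cdot p+M\big(\beta+P_+D-P_-G^\dagger DG\big)
\end{align}
with $3N$ flavors.
Here the mass is constant and the soliton enters only through a left-handed chemical potential, yet $\nu=Q$ at large $M$.

The scope of the criterion is limited in three respects.
First, it decides whether a suitable flavor structure exists for a given set of vertices, and it does not assert that every such structure has $\kappa\ne0$.
Our constructions generally use many flavors, and we have not determined the minimal number.
Second, the background is static and external, and vertices with spatial indices couple to prescribed background components.
We do not claim that these schemes arise from QCD.
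Third, schemes that violate the gap condition are not classified.
It would be interesting to treat such schemes, and to extend the criterion to fixed linear combinations of vertices such as $\gamma^\mu P_-$.

\appendix
\section{Formula for the $\eta$-invariant}
\label{app}

In this appendix, we derive Eq.~\eqref{eq:exact} by the heat-kernel method of Refs.~\cite{APS,Gilkey}.
Put $W=V-V_\infty$ and $\cH_\lambda=\cH_\infty+\lambda W$.
The derivation has three steps:
\begin{enumerate}
\item express $\eta(0)$ through the short- and long-time behavior of a single heat trace;
\item identify the long-time limit with the spectral flow;
\item evaluate the short-time coefficient.
\end{enumerate}

By ellipticity, $e^{-t\cH_\lambda^2}$ maps $L^2$ into every Sobolev space for $t>0$.
On a bounded domain, the inclusion of the Sobolev space of order $m>3$ into $L^2$ is of trace class.
Hence the product of $e^{-t\cH_\lambda^2}$ with any differential operator having smooth, compactly supported coefficients is of trace class, locally uniformly in $t$ and $\lambda$.
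Duhamel's formula reads
\begin{align}
\partial_\lambda\big(\cH_\lambda e^{-t\cH_\lambda^2}\big)=We^{-t\cH_\lambda^2}-\int_0^t\dd\tau\,e^{-\tau\cH_\lambda^2}\cH_\lambda\{\cH_\lambda,W\}e^{-(t-\tau)\cH_\lambda^2}.
\end{align}
One of the two exponentials in the integrand has time at least $t/2$, so the right-hand side is of trace class.
By cyclicity, the trace $\vartheta(t)$ in Eq.~\eqref{eq:eta} is
\begin{align}
\vartheta(t)=(1+2t\partial_t)\mathcal K(t),\qquad\mathcal K(t)=\int_0^1\dd\lambda\,\Sp\big(We^{-t\cH_\lambda^2}\big).
\end{align}

The function $\vartheta(t)$ decays exponentially at large $t$.
Indeed, the operator $\Delta_t$ whose trace is $\vartheta(t)$ satisfies
\begin{align}
\Delta_{t+1}=e^{-\cH^2}\Delta_t+\big(e^{-\cH^2}-e^{-\cH_\infty^2}\big)\cH_\infty e^{-t\cH_\infty^2}.
\end{align}
The difference in parentheses is of trace class by the same argument, and both Hamiltonians are invertible.

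For small $t$, we use the standard local expansion \cite{Gilkey,Vas}.
If $\cH_\lambda^2=(p_j+B_j)^2-E_\lambda$, the diagonal of its heat kernel is $(4\pi t)^{-3/2}\big(1+tE_\lambda+O(t^2)\big)$, uniformly on compact sets.
Therefore
\begin{align}
\mathcal K(t)=(4\pi t)^{-3/2}\big(k_0+k_1t+O(t^2)\big),\qquad k_1=\int_0^1\dd\lambda\int\dd^3x\,\Tr(WE_\lambda).
\end{align}
For large $\mathrm{Re}\,s$, integration by parts gives
\begin{align}
\int_0^T\dd t\,t^{\frac{s-1}2}\vartheta(t)=2T^{\frac{s+1}2}\mathcal K(T)-s\int_0^T\dd t\,t^{\frac{s-1}2}\mathcal K(t).
\end{align}
The last term is regular at $s=0$, where it equals $-2(4\pi)^{-3/2}k_1$.
Continuing to $s=0$ and then letting $T\to\infty$, we obtain
\begin{align}
\eta(0)=2\lim_{T\to\infty}\sqrt{\frac T\pi}\,\mathcal K(T)-\frac{k_1}{4\pi^2}.
\label{eq:eta0}
\end{align}

We next evaluate the limit.
Since $W$ is relatively compact, the essential spectrum of $\cH_\lambda$ is independent of $\lambda$ and stays away from zero.
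Divide $[0,1]$ into finitely many intervals, on each of which some small $\pm\epsilon$ lie outside the spectrum.
The spectrum outside $[-\epsilon,\epsilon]$ contributes $O(e^{-(T-1)\epsilon^2})$ to $\mathcal K(T)$.
The finitely many eigenvalues inside can be labeled analytically in $\lambda$ \cite{Kato}.
By the Hellmann--Feynman formula, an eigenvalue $e(\lambda)$ contributes on $[\lambda_1,\lambda_2]$ the amount
\begin{align}
\sqrt{\frac T\pi}\int_{\lambda_1}^{\lambda_2}\dd\lambda\,e'(\lambda)\exp\big(-Te(\lambda)^2\big)\ \longrightarrow\ \frac12\big[\mathrm{sign}\,e(\lambda_2)-\mathrm{sign}\,e(\lambda_1)\big].
\end{align}
The sum over eigenvalues and intervals is the net number of upward crossings.
Thus the limit in Eq.~\eqref{eq:eta0} equals $-\nu$.

Finally, squaring $\alpha\cdot p+V$ gives $B_j=\frac12\{\alpha^j,V\}$ and
\begin{align}
-E=\frac14\big(V^2-\alpha^jV\alpha^jV-\alpha^jV^2\alpha^j-V\alpha^jV\alpha^j\big)-\frac i2[\alpha^j,\partial_jV].
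\end{align}
For a compactly supported variation $\delta V$, cyclicity and one integration by parts show that the function \eqref{eq:F} satisfies $\delta\int F(V)=-\int\Tr(\delta V\,E)$.
Hence $k_1=-\int\dd^3x\,[F(V)-F(V_\infty)]$.
Inserting this and the limit $-\nu$ into Eq.~\eqref{eq:eta0} yields Eq.~\eqref{eq:exact}.

\end{document}
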